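\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes}_{#1}}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\wh}{\widehat}
\newcommand*{\wt}{\widetilde}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\renewcommand*{\O}{\mathscr O}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\xra}{\xrightarrow}

\begin{document}
\title[Envelopes of quantized coordinate rings]{Arens-Michael envelopes\\
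of quantized coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a simply connected complex semisimple group, and suppose that
$q\in\CC^\times$ is not a root of unity. We prove that the Arens-Michael
envelope of the quantized coordinate ring $\O_q(G)$ is stably flat over
$\O_q(G)$, and that its homological dimension equals $\dim G$. The proof
rests on an excision theorem which replaces the quantum group by its big cell.
We also settle the same question for all quantum affine spaces
$x_ix_j=q_{ij}x_jx_i$. Here the envelope is stably flat if and only if the
graph with arrows $i\to j$ for $|q_{ij}|>1$ has no oriented cycle.
\end{abstract}
\maketitle

Completing a complex algebra $A$ with respect to all submultiplicative
seminorms, one obtains its Arens-Michael envelope $\wh A$ \cite{T1}. This
construction turns regular functions on an affine variety into holomorphic
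ones, and it serves as the analytification functor of noncommutative geometry.
A basic problem, going back to Taylor \cite{T2}, is to determine when
analytification preserves homological algebra. The precise requirement is that
$A\to\wh A$ be a \emph{localization}. One also says that this map is a
homological epimorphism, or that $\wh A$ is \emph{stably flat} over $A$.

For enveloping algebras of finite-dimensional Lie algebras the answer is now
known. Taylor \cite{T2} treated the abelian and the semisimple cases.
Pirkovskii \cite{P1} showed that stable flatness of $\wh U(\fg)$ forces $\fg$
to be solvable. After work on nilpotent algebras by Dosiev \cite{Dos},
Pirkovskii \cite{P2}, and Aristov \cite{Ar1}, the converse was proved by
Aristov \cite{Ar3}.

Much less is known about quantized coordinate rings. Pirkovskii \cite{P3}
obtained positive answers for quantum $2\times2$ matrices and, under
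conditions on the parameters, for quantum affine spaces, tori, and Weyl
algebras. His method requires an explicit description of the envelope as an
iterated analytic Ore extension, which is not available for quantum semisimple
groups. Envelopes of Drinfeld-Jimbo algebras were computed in \cite{Ped,Ar2},
and weighted Banach completions of $\O_q(G)$ for real $q$ were studied in
\cite{FL,LV}.

Here we solve the problem for the two basic families of quantized coordinate
rings. Our main result (Theorem~\ref{thm:main}) is that $\wh\O_q(G)$ is stably
flat over $\O_q(G)$ for every simply connected semisimple $G$ and every
$q\in\CC^\times$ that is not a root of unity. For multiparameter quantum affine
spaces the answer turns out to be negative in general, and we find exactly when
it is positive (Theorem~\ref{thm:affine}). For instance, stable flatness fails
for
\[
\CC\langle x,y,z\rangle/(xy-2yx,\; yz-2zy,\; zx-2xz),
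\]
although this is a Noetherian Koszul domain of global dimension $3$ which embeds
in its envelope. The reason is that an exponential isoperimetric inequality
fails. A similar use of geometry for completions of group algebras can be found
in \cite{Mey}.

The proof of the main result starts from the fact that, for a Hopf algebra,
stable flatness can be tested at the counit. The counit of $\O_q(G)$ lies in the
big cell, which is obtained by inverting a single element $c$. Conjugation by
$c$ does not expand any of the coordinates on the cell. We deduce from this that
the envelope of the cell is an analytic localization of $\wh\O_q(G)$, and this
gives exactness of the relevant complex with no knowledge of $\wh\O_q(G)$
itself. To split the complex for $|q|\ne1$, we prove a holomorphic Peter-Weyl
theorem, using the formula of Reshetikhin and Yakimov \cite{RY} for the Haar
functional.

\section{Preliminaries}
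All algebras are unital and defined over $\CC$. We refer to \cite{X1} for
$\Ptens$-algebras and their homology. Algebras of countable dimension carry the
finest locally convex topology.

Let $A$ be an algebra with a fixed finite set of generators. For $\rho\ge1$ put
\[
\|a\|_\rho=\inf\Bigl\{\sum|\lambda_u|\rho^{|u|} : a=\sum\lambda_u u\Bigr\},
\]
where $u$ runs over words in the generators and $|u|$ is the length of $u$.
These submultiplicative seminorms define the topology of the Fr\'echet algebra
$\wh A$. Thus a seminorm on $A$ extends continuously to $\wh A$ precisely when
it is $O(C^n)$ on words of length $n$, for some $C$. For an ideal $I\subset A$,
the envelope of $A/I$ is the quotient of $\wh A$ by the closure of the image of
$I$ \cite[\S6]{P2}.

A complex of locally convex spaces is \emph{admissible} if it has a continuous
linear contracting homotopy. Let $P_\bullet\to A$ be a resolution of $A$ by free
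bimodules. The map $A\to\wh A$ is a \emph{localization} if the complex
\begin{equation}\label{loc}
\wh A\ptens{A}P_\bullet\ptens{A}\wh A\to\wh A\to0
\end{equation}
is admissible. The choice of $P_\bullet$ is immaterial. In this case $A$ and
$\wh A$ have the same $\Tor$ groups and the same Hochschild homology and
cohomology with coefficients in $\wh A$-$\Ptens$-modules and bimodules
\cite{T2}.

We write $\simeq$ for homotopy equivalence by continuous linear maps, and use
the following standard properties of mapping cones. Homotopic maps have
isomorphic cones. A commutative square whose vertical arrows are homotopy
equivalences induces a homotopy equivalence between the cones of its horizontal
arrows. If $0\to X\xra{f}X'\to X''\to0$ is an exact sequence of complexes, then
$\cone(f)\to X''$ is a quasi-isomorphism, and it is a homotopy equivalence if
the sequence is admissible in each degree.

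The next lemma is a special case of a criterion of Pirkovskii \cite[\S3]{P2}.

\begin{lemma}\label{lem:hopf}
Let $A$ be a finitely generated Hopf algebra with bijective antipode $S$, and
let $W_\bullet\otimes A\to\CC$, with $\dim W_n<\infty$, be a free resolution of
the trivial right module. If $W_\bullet\otimes\wh A\to\CC\to0$ is admissible,
then $A\to\wh A$ is a localization, and $\db\wh A$ does not exceed the length
of $W_\bullet$.
\end{lemma}
\begin{proof}
For a right module $M$, make $M\otimes A$ a bimodule by
$a(m\otimes b)a'=ma'_{(1)}\otimes aba'_{(2)}$. Then
$(W_\bullet\otimes A)\otimes A$ is a resolution of the bimodule $A$. It is free,
because the map $a\otimes a'\mapsto a'_{(1)}\otimes aa'_{(2)}$ has the inverse
$m\otimes b\mapsto bS^{-1}(m_{(2)})\otimes m_{(1)}$. Since $\Delta$ and $S^{-1}$
extend to $\wh A$, so do both of these maps. Hence \eqref{loc} is isomorphic to
$(W_\bullet\otimes\wh A\to\CC\to0)\Ptens\wh A$.
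\end{proof}

\begin{lemma}\label{lem:vogt}
Let $E$ be a nuclear power series space of infinite type. Every bounded exact
complex whose terms are finite-dimensional spaces or finite powers of $E$ is
admissible.
\end{lemma}
\begin{proof}
The terms have properties (DN) and $(\Omega)$. The first passes to closed
subspaces and the second to quotients, so all spaces of cycles have both. By the
Vogt-Wagner theorem, a short exact sequence of nuclear Fr\'echet spaces splits
if its kernel has $(\Omega)$ and its quotient has (DN). See
\cite[\S\S29, 30]{MV}.
\end{proof}

\section{Ore extensions and quantum affine spaces}

\begin{definition}
An iterated Ore extension
\[
R=\CC[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]
\]
is \emph{nonexpanding} if the following conditions hold for each $k$:
\begin{itemize}
\item[(i)] $\sigma_k(x_j)=\lambda_{kj}x_j$ with $0<|\lambda_{kj}|\le1$ for all
$j<k$;
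\item[(ii)] $\delta_k$ is locally nilpotent, and
$\sigma_k\delta_k=\theta_k\delta_k\sigma_k$ for some $\theta_k\in\CC^\times$
that is not a root of unity.
\end{itemize}
\end{definition}

The second half of the following proof is a direct version of Pirkovskii's
argument for analytic Ore extensions \cite{P3}.

\begin{prop}\label{prop:ore}
If $R$ is nonexpanding, then the monomials
$x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ identify $\wh R$ with
$\O(\CC^n)$ as a Fr\'echet space, and $R\to\wh R$ is a localization.
\end{prop}
\begin{proof}
We use induction on $n$, and write $R=R'[x;\sigma,\delta]$. Put
$|\sum\lambda_\alpha x^\alpha|_\rho=\sum|\lambda_\alpha|\rho^{|\alpha|}$. Every
submultiplicative seminorm is dominated by one of these norms. For the converse
it suffices to show that right multiplication by each generator is bounded for
$|\cdot|_\rho$. This is clear for $x$. Let $r=x_j$ with $j<n$. Then
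$\sigma(\delta^ir)=\mu_i\delta^ir$, where $\mu_i=\theta_n^i\lambda_{nj}$, and
induction on $m$ gives
\[
x^mr=\sum_{i\le m}H_{m-i}(\mu_0,\dots,\mu_i)\,\delta^i(r)\,x^{m-i}.
\]
Here $H_s$ is the complete symmetric polynomial of degree $s$. Only finitely
many $\delta^i(r)$ are nonzero. If $\delta^i(r)\ne0$, then $\mu_0,\dots,\mu_i$
are distinct eigenvalues of $\sigma$, so they lie in the closed unit disk.
Therefore
\[
H_s(\mu_0,\dots,\mu_i)=\sum_a\mu_a^{s+i}\prod_{b\ne a}(\mu_a-\mu_b)^{-1}
\]
is bounded in $s$. Right multiplication by $\delta^i(r)$ is bounded on $R'$ by
induction, and the first assertion follows.

Let $R_\sigma$ be $R$ with the right action of $R'$ twisted by $\sigma$. We have
an exact sequence of $R$-bimodules
\[
0\to R_\sigma\otimes_{R'}R\xra{j}R\otimes_{R'}R\to R\to0,
\qquad j(a\otimes b)=ax\otimes b-a\otimes xb.
\]
Take a free bimodule resolution $P_\bullet$ of $R'$, and lift $j$ to a chain map
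from $R_\sigma\otimes_{R'}P_\bullet\otimes_{R'}R$ to
$R\otimes_{R'}P_\bullet\otimes_{R'}R$. Its cone is a free bimodule resolution of
$R$. By induction, the complex \eqref{loc} for $R'$ is admissible. It consists
of free left $\wh{R'}$-modules, so it splits as a complex of such modules. Since
$\wh R=\wh{R'}\Ptens\O(\CC)$, for each right $\wh{R'}$-$\Ptens$-module $M$ the
augmentation
\[
M\ptens{R'}P_\bullet\ptens{R'}\wh R\to M\Ptens\O(\CC)
\]
is a homotopy equivalence. Apply this to $M=\wh R_\sigma$ and $M=\wh R$. We see
that \eqref{loc} for $R$ is homotopy equivalent to
\[
0\to\wh R\Ptens\O(\CC)\xra{j}\wh R\Ptens\O(\CC)\to\wh R\to0,
\]
where $j(a\otimes f)=ax\otimes f-a\otimes xf$. Divided differences split this
sequence.
\end{proof}

\begin{example}\label{ex:ore}
Suppose that $q$ is not a root of unity. The positive part $U_q^+(\fg)$ of a
Drinfeld-Jimbo algebra is an iterated Ore extension in the root vectors. It
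satisfies (ii), and its $\lambda_{kj}$ are integral powers of $q$
\cite[Chap.~9]{GY}. So it is nonexpanding if $|q|=1$. The algebra of quantum
$m\times n$ matrices satisfies (ii) with $\lambda_{kj}\in\{1,q^{-1}\}$ in the
lexicographic order, and with $\lambda_{kj}\in\{1,q\}$ in the reverse order
\cite{BG,GY}. Hence its envelope is stably flat whatever the modulus of $q$.
\end{example}

Now let $\mathbf q=(q_{ij})$ be a complex $n\times n$ matrix with
$q_{ii}=q_{ij}q_{ji}=1$, and let $\O_{\mathbf q}(\CC^n)$ be the algebra with
generators $x_1,\dots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$. Denote by
$\Gamma_{\mathbf q}$ the graph on $\{1,\dots,n\}$ having an arrow $i\to j$
whenever $|q_{ij}|>1$. The envelope of $\O_{\mathbf q}(\CC^n)$ was described in
\cite{P4}, and the ``if'' part of the next theorem goes back to \cite{P3}.

\begin{theorem}\label{thm:affine}
The envelope of $A=\O_{\mathbf q}(\CC^n)$ is stably flat over $A$ if and only
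if $\Gamma_{\mathbf q}$ has no oriented cycle. If there is such a cycle, then
\eqref{loc} is not even exact.
\end{theorem}
\begin{proof}
If there is no cycle, number the vertices so that each arrow $i\to j$ has $i<j$.
Then $A$ is nonexpanding, and Proposition~\ref{prop:ore} applies.

Otherwise take a shortest cycle, say $1\to2\to\dots\to k\to1$. Then $k\ge3$, and
$|q_{ij}|=1$ for any two nonadjacent vertices of the cycle. We shall use only
multidegrees supported on the cycle, so we may assume that $n=k$. Indices are
read modulo $k$. Put $a_i=\log|q_{i,i+1}|>0$.

\emph{Step 1: the complex.} For a word $u$ let
\[
\phi(u)=\sum_ia_i\cdot\#\{\text{pairs of letters of $u$ in which $x_{i+1}$
precedes $x_i$}\}.
\]
By the relations, each one-dimensional component $A_\alpha$, $\alpha\in\Z_+^k$,
has a basis vector $y_\alpha$ such that every word $u$ of degree $\alpha$ equals
$e^{-\phi(u)}y_\alpha$ up to a factor of modulus $1$.

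For $I=\{i_1<\dots<i_m\}$ put $x_I=x_{i_1}\cdots x_{i_m}$, and let
$1_I\in\Z_+^k$ be the indicator of $I$. The free bimodule
$K_m=\bigoplus_{|I|=m}A\otimes e_I\otimes A$ has the basis
\[
[\beta,I]_\alpha=f\otimes e_I\otimes g,\qquad
f\in A_\beta,\quad g\in A_{\alpha-\beta-1_I},\quad fx_Ig=y_\alpha .
\]
Define
\[
d[\beta,I]_\alpha=\sum_s(-1)^{s-1}\bigl([\beta+1_{\{i_s\}},I\setminus
\{i_s\}]_\alpha-[\beta,I\setminus\{i_s\}]_\alpha\bigr).
\]
Multiplication by a generator on either side sends basis vectors to basis
vectors, up to a scalar that does not depend on $\beta$ or $I$. So $d$ is a
bimodule map. In degree $\alpha$, the complex $K_\bullet$ is the cellular chain
complex of the box $\prod[0,\alpha_i]$ divided into unit cubes. Hence
$K_\bullet$ is a free bimodule resolution of $A$, namely the Koszul resolution.
The topology of $\wh K_\bullet=\wh A\ptens{A}K_\bullet\ptens{A}\wh A$ is given
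by the $\ell^1$-norms with weights
\begin{equation}\label{weights}
\|[\beta,I]_\alpha\|_\rho=\rho^{|\alpha|}\min e^{\phi(u)},
\end{equation}
where the minimum is over the words $u=u'x_Iu''$ of degree $\alpha$ with
$\deg u'=\beta$.

If $\wh K_\bullet$ were exact in degrees $1$ and $2$, the open mapping theorem
would give $C$ and $\rho$ such that every cycle $z$ of one of these degrees
equals $dy$ with
\begin{equation}\label{fill}
\|y\|_1\le C\|z\|_\rho .
\end{equation}
We shall show that this is impossible.

\emph{Step 2: the choice of $\alpha$.} We can find $s_1,\dots,s_k>0$ such that
the numbers $\mu_i=a_is_is_{i+1}$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] all $\mu_i$ equal $1$;
\item[(b)] $k$ is even, $\mu_i=1$ for even $i$, and $\mu_i=\mu>1$ for odd $i$.
\end{itemize}
Indeed, these are linear equations for $\log s_i$. For odd $k$, system (a) is
solvable. For even $k$ the only constraint is
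$\mu^{k/2}=\prod_{i\text{ odd}}a_i/\prod_{i\text{ even}}a_i$, and a cyclic shift
of the numbering ensures that $\mu\ge1$.

Let $\tau\to\infty$, and take even integers $\alpha_i=\tau s_i+O(1)$. Given a
word $u$ of degree $\alpha$, let $\xi_i$ be the position of a uniformly chosen
occurrence of $x_i$, the choices being independent. Call $i$ a \emph{descent} if
$\xi_{i+1}<\xi_i$, and let $\Sigma$ be the sum of $\mu_i$ over all descents.
There is always a descent, so $\Sigma\ge1$. Moreover,
\begin{equation}\label{mean}
\phi(u)=\tau^2\,\mathbb E\Sigma+O(\tau).
\end{equation}
For a cyclic rotation of $x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ there is always
exactly one descent.

\emph{Step 3: a small cycle.} In case (b), let $z$ be the difference of the two
edge paths from $0$ to $\alpha$ that are traced by the words
\[
x_1^{\alpha_1}\cdots x_k^{\alpha_k}\quad\text{and}\quad
x_3^{\alpha_3}\cdots x_k^{\alpha_k}x_1^{\alpha_1}x_2^{\alpha_2}.
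\]
Their descents are $k$ and $2$ respectively, so $\Sigma=1$ for both. Put
$J=\{2,3\}$.

In case (a), let $(i,j)$ denote the open cyclic interval running from $i$ to
$j$. For $i\ne j$, let $F_{ij}$ be the two-dimensional face of the box on which
$\beta_i,\beta_j$ are free, $\beta_l=\alpha_l$ for $l\in(i,j)$, and all other
$\beta_l$ vanish. Orient it by the ordered pair of directions $i,j$. Write
$L_j(S)$ for the edge of the box in direction $j$ on which the coordinates in
$S$ are maximal and the others vanish. Then
\[
dF_{ij}=L_j([i,j))-L_j((i,j))-L_i((i,j])+L_i((i,j)).
\]
The first two terms telescope in $i$, the last two in $j$, and the results
cancel. So $z=\sum_{i\ne j}F_{ij}$ is a cycle. If $[\beta,\{i,j\}]_\alpha$ is a
cell of $F_{ij}$, then $\beta$ is the degree of a prefix of a rotation of
$x_1^{\alpha_1}\cdots x_k^{\alpha_k}$. Moving one $x_i$ and one $x_j$ to the
places just after this prefix changes $\phi$ by $O(\tau)$. Put $J=\{1,2,3\}$.

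In both cases \eqref{weights} and \eqref{mean} give
\begin{equation}\label{small}
\|z\|_\rho\le e^{\tau^2+O(\tau)}.
\end{equation}

\emph{Step 4: every filling is large.} Project the box onto
$Q=\prod_{i\in J}[0,\alpha_i]$. The induced chain map kills the cells with
$I\not\subset J$. In case (b) it takes $z$ to the boundary of the rectangle $Q$.
In case (a) it takes the six faces $F_{ij}$ with $i,j\in J$ to the six faces of
$Q$, and kills the others. Thus the image of $z$ is $\pm dQ$. If $dy=z$, then
the component of $y$ of degree $\alpha$ projects to $\pm Q$, because $Q$ has no
nonzero cycles of top dimension. Consequently, the coefficients of $y$ at the
cells $[\beta,J]_\alpha$ with $\beta_i=\alpha_i/2$ for all $i\in J$ add up to
$\pm1$.

Let $u=u'x_Ju''$ be a word associated with such a cell in \eqref{weights}. Call
a position \emph{early} if it lies in $u'$, and \emph{late} otherwise. Each
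$\xi_i$ with $i\in J$ is early with probability $1/2$. We claim that
$\mathbb E\Sigma\ge1+\eta$, where $\eta>0$ depends on neither $u$ nor $\tau$.
Fix the values of $\xi_i$ for $i\notin J$.

Consider case (b). If $\xi_1$ is late, then with probability $1/2$ the position
$\xi_2$ is early and $\Sigma\ge\mu$. If $\xi_4$ is early, then with probability
$1/2$ the position $\xi_3$ is late and $\Sigma\ge\mu$. Otherwise there is a
descent among $4,\dots,k$. With probability $1/4$ we also have $\xi_2$ late and
$\xi_3$ early, and then $\Sigma\ge2$.

Consider case (a) with $k\ge4$. If $\xi_k$ is late, take the event that
$\xi_1,\xi_3$ are early and $\xi_2$ is late. Then $k$ and $2$ are descents. If
$\xi_k$ is early, take the event that $\xi_1,\xi_3$ are late and $\xi_2$ is
early. Then $1$ and one of $3,\dots,k-1$ are descents. So $\Sigma\ge2$ with
probability at least $1/8$.

Finally, let $k=3$. Conditionally on all three positions being early, some $i$
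is a descent with probability at least $1/3$. With probability $1/8$, the
positions $\xi_i,\xi_{i+1}$ are early and $\xi_{i-1}$ is late, which makes $i-1$
a descent. By independence, $\Sigma\ge2$ with probability at least $1/24$.

This proves the claim. Hence $\|y\|_1\ge e^{(1+\eta)\tau^2-O(\tau)}$, which
contradicts \eqref{fill} and \eqref{small} for large $\tau$.
\end{proof}

The conditions $|q_{ij}|\ne1$ ($i<j$) cut the parameter space into
$2^{n(n-1)/2}$ components. By the theorem, the envelope is stably flat on
exactly $n!$ of them.

\section{Excision for the big cell}
Let $G$ be a simply connected complex semisimple group of rank $r$, with Lie
algebra $\fg$, simple roots $\alpha_i$, fundamental weights $\omega_i$, and
$\ell$ positive roots. Put $d_i=(\alpha_i,\alpha_i)/2$, the short roots of each
simple factor having $d_i=1$. Suppose that $q\in\CC^\times$ is not a root of
unity. The algebra $U=U_q(\fg)$ has the usual generators $E_i,F_i,K_i^{\pm1}$,
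and, as in \cite{KS,RY},
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.
\]
From now on, $A=\O_q(G)\subset U^*$ is the span of the matrix coefficients of
the simple modules $V(\lambda)$ of type $1$ with dominant highest weights. It is
a Hopf algebra with bijective antipode, generated by the coefficients of the
modules $V(\omega_i)$. Since $\O_{q^{-1}}(G)\cong\O_q(G)^{\mathrm{op}}$, we may
and shall assume that $|q|\ge1$. Put $p_i=q^{-d_i}$, so that $|p_i|\le1$, and
write $p^\nu=\prod p_i^{\nu_i}$.

The following description of the big cell is essentially due to De Concini and
Lyubashenko \cite{DL}. We include a proof because the signs of the exponents
matter.

\begin{prop}\label{prop:cell}
There exist a subalgebra $N=\bigoplus_{\nu\in\Z_+^r}N_\nu$ of $A$, commuting
elements $z_1,\dots,z_r\in A$, and an algebra $B\supset A$ in which the $z_i$
are invertible, such that
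\begin{itemize}
\item[(i)] $N\cong U_q^+(\fg)\otimes U_q^+(\fg)$, graded by the total weight;
\item[(ii)] $z_iu=p_i^{\nu_i}uz_i$ for $u\in N_\nu$;
\item[(iii)] $B=\bigoplus_{k\in\Z^r}Nz^k$;
\item[(iv)] $\eps(z_i)=1$, and $\eps(N_\nu)=0$ for $\nu\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
The duals of the Borel subalgebras $U^\ge$ and $U^\le$ are algebras under
convolution. For a weight $\lambda$, let $e^\lambda$ be the character of either
Borel subalgebra that takes $K_i$ to $q^{(\lambda,\alpha_i)}$ and kills the
other generators. Let $N^+\subset(U^\ge)^*$ consist of the functionals that
satisfy $f(K_ix)=f(x)$ and vanish on almost all weight spaces. Define
$N^-\subset(U^\le)^*$ in the same way, using the condition $f(xK_i)=f(x)$. These
are $\Z_+^r$-graded subalgebras, where $\nu$ corresponds to the weight
$\pm\sum\nu_i\alpha_i$. The Drinfeld pairing is nondegenerate
\cite[6.12, 8.30]{Jan}, and the algebras $U_q^\pm(\fg)$ and their opposites are
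all isomorphic. Hence $N^\pm\cong U_q^+(\fg)$.

For $x\in U_q^+(\fg)$ of weight $\beta$, we have
$\Delta x=x\otimes K_\beta+1\otimes x+\cdots$. For $y\in U_q^-(\fg)$ of weight
$-\beta$, we have $\Delta y=y\otimes1+K_\beta^{-1}\otimes y+\cdots$. In the
omitted terms both factors have nonzero weight. It follows that
$e^{\omega_i}f=p_i^{\nu_i}fe^{\omega_i}$ for $f\in N^+_\nu$ as well as for
$f\in N^-_\nu$. Put
\[
z_i=e^{\omega_i}\otimes e^{\omega_i},\qquad \wt N=N^-\otimes N^+,\qquad
B=\bigoplus_{k\in\Z^r}\wt Nz^k\subset(U^\le\otimes U^\ge)^*.
\]

The product $U^\le\otimes U^\ge\to U$ is a surjective coalgebra map, so $A$ is
a subalgebra of $(U^\le\otimes U^\ge)^*$. If $(v_s)$ is a weight basis of a
module, its matrix coefficients have the form
\[
\xi(yxv)=\sum_s\xi(yv_s)\,v_s^*(xv)\qquad(y\in U^\le,\ x\in U^\ge).
\]
When $v_s$ has weight $\lambda$, the two factors belong to $N^-e^\lambda$ and
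$N^+e^\lambda$. Hence $A\subset B$. Now let $v$ be a highest weight vector of
$V(\omega_i)$. The coefficient given by the pair $(v^*,v)$ is $z_i$. The
coefficients given by $(v^*,F_iv)$ and $(v^*E_i,v)$ span $\wt N_\nu z_i$, where
$\nu$ is the $i$th unit vector. Finally, the map
\[
u\mapsto\Bigl(\prod_ip_i^{\nu_i(\nu_i-1)/2}\Bigr)uz^\nu\qquad(u\in\wt N_\nu)
\]
is an injective homomorphism $\wt N\to B$. It takes the generators of $\wt N$
into $A$, and its image $N$ has the required properties.
\end{proof}

Put $T=(\CC^\times)^r$, with coordinates $z_i$. We use homogeneous generators of
$N$, so that $\|\sum u_\nu\|_\rho=\sum\|u_\nu\|_\rho$ for $u_\nu\in N_\nu$.

\begin{lemma}\label{lem:Bhat}
Multiplication identifies $\wh B$ with $N'\Ptens\O(T)$, where $N'=\wh N$ if
$|q|=1$, and $N'=\prod_\nu N_\nu$ if $|q|>1$.
\end{lemma}
\begin{proof}
If $|q|=1$, the seminorms $\sum_k\|u_k\|_\rho\,\rho^{|k|}$ of $\sum u_kz^k$ are
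submultiplicative, and they dominate all submultiplicative seminorms.

Let $|q|>1$, and put $c=z_1\cdots z_r$. Since $c^{-1}uc=p^{-\nu}u$ for
$u\in N_\nu$, a submultiplicative seminorm on $B$ vanishes on $N_\nu$ as soon as
$|p^{-\nu}|>\|c\|\|c^{-1}\|$. So it is continuous on $N'\Ptens\O(T)$.
Conversely, the quotient of $B$ by the ideal generated by all $N_\nu$ with
$|\nu|>m$ is a free right $\CC[z^{\pm1}]$-module of finite rank. The left action
of $B$ on it gives a homomorphism to a matrix algebra over $\O(T)$, which
extends to $\wh B$. Applying these matrices to $1$, we see that the projections
$B\to N_\nu\otimes\O(T)$ are continuous.
\end{proof}

Let $c=z_1\cdots z_r$ and $A_0=\bigoplus_{k\in\Z_+^r}Nz^k$. Then
\[
A_0\subset A\subset B=\bigcup_jc^{-j}A_0 .
\]
The automorphism $\sigma(a)=cac^{-1}$ of $A_0$ fixes the $z_i$ and acts on
$N_\nu$ as $p^\nu$. Let $D=\bigoplus_{j\ge0}t^jA_0$ be the skew polynomial
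algebra with $at=t\sigma(a)$. The element
\[
w=1-tc
\]
is central in $D$, and $D/wD=B$ via $t\mapsto c^{-1}$. Since $|p_i|\le1$, the
seminorms
\[
\Bigl|\sum t^ju_{jk}z^k\Bigr|_\rho=\sum\rho^{j+|k|}\|u_{jk}\|_\rho
\qquad(u_{jk}\in N)
\]
are submultiplicative. They dominate all submultiplicative seminorms, so they
define the topology of $\wh D$.

\begin{lemma}\label{lem:D}
We have $|f|_\rho\le2|wf|_{2\rho}$ for $f\in D$. Hence $w\wh D$ is closed in
$\wh D$, and $\wh D/w\wh D=\wh B$.
\end{lemma}
\begin{proof}
We may assume that all coefficients of $f$ lie in a single $N_\nu$. Then
$|tcf|_\rho=\kappa|f|_\rho$, where $\kappa=|p^\nu|\rho^{r+1}$. If
$\kappa\le1/2$, then $|wf|_{2\rho}\ge|wf|_\rho\ge|f|_\rho/2$. Otherwise
$2^{r+1}\kappa\ge2$, and so
$|wf|_{2\rho}\ge(2^{r+1}\kappa-1)|f|_{2\rho}\ge|f|_\rho$.
\end{proof}

The algebra $A$ is larger than $A_0$, and $\sigma$ does not preserve it.
Nevertheless, we can form the $D$-$A$-bimodule
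\[
Y=D\otimes_{A_0}A=\bigoplus_{j\ge0}t^j\otimes A,\qquad
a(t^j\otimes f)=t^j\otimes\sigma^j(a)f\quad(a\in A_0).
\]
It contains $D=\bigoplus t^j\otimes A_0$. The bimodule map $\pi\colon Y\to B$,
$t^j\otimes f\mapsto c^{-j}f$, extends the quotient map $D\to B$. Give $Y$ the
seminorms $\|\sum t^j\otimes f_j\|_\rho=\sum\rho^j\|f_j\|_\rho$, so that its
completion is $\wh Y=\O(\CC)\Ptens\wh A$. Using $|p_i|\le1$ again, we see that
each element of $D$ acts on $Y$ by an operator which is bounded for each of
these seminorms. The same is true of the right action of $A$. The maps $D\to Y$
and $\pi$ extend continuously to $\wh D\to\wh Y$ and
$\wh\pi\colon\wh Y\to\wh B$.

\begin{theorem}\label{thm:exc}
The sequence of left $D$-modules
\begin{equation}\label{exc}
0\to\wh Y\xra{w}\wh Y\xra{\wh\pi}\wh B\to0
\end{equation}
is exact. If $|q|=1$, then it is admissible.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_m$ be the generators of $A$. Choose $s$ such that
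$c^sa_i\in A_0$ for all $i$, and put
\[
b_i=t^s\otimes c^sa_i\in D,\qquad y_i=\sum_{j<s}t^j\otimes c^ja_i\in Y.
\]
Then $1\otimes a_i=b_i+wy_i$. Since $w$ is central in $D$, telescoping gives
\begin{equation}\label{tele}
t^j\otimes a_{i_1}\cdots a_{i_n}=t^jb_{i_1}\cdots b_{i_n}
+w\sum_{l=1}^nt^jb_{i_1}\cdots b_{i_{l-1}}\cdot y_{i_l}\cdot
a_{i_{l+1}}\cdots a_{i_n}.
\end{equation}
In any fixed seminorms on $D$ and $Y$, the first term and the sum on the right
are at most $R^{j+n}$, for a suitable $R$. By the definition of $\|\cdot\|_R$,
we obtain the following statement. For each $\rho$ there exists $R$ such that,
for each $f\in Y$ and each $\epsilon>0$, one can write
\begin{equation}\label{div}
f=d+wy,\qquad d\in D,\quad y\in Y,\quad
|d|_\rho,\ \|y\|_\rho\le\|f\|_R+\epsilon .
\end{equation}

Apply this to $f=wg$, where $g\in Y$. Then $\pi(d)=0$, so $d=wd'$ with
$d'\in D$. Looking at the lowest power of $t$, we see that $w$ is injective on
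$Y$. Hence $g=d'+y$. Lemma~\ref{lem:D}, the continuity of $D\to Y$, and
\eqref{div} now show that each seminorm of $g$ is bounded by a multiple of some
seminorm of $wg$. Thus $w$ maps $\wh Y$ isomorphically onto a closed subspace.

The map $\wh B=\wh D/w\wh D\to\wh Y/w\wh Y$ has dense range by \eqref{tele}, and
$\wh\pi$ induces a continuous left inverse to it. So this map is an isomorphism,
and \eqref{exc} is exact.

If $|q|=1$, define a map $B\to D$ by $uz^k\mapsto ut^jc^jz^k$, where
$j=\max(0,-k_1,\dots,-k_r)$ and $c^jz^k$ is regarded as an element of $A_0$. It
is continuous by Lemma~\ref{lem:Bhat}, and it gives a right inverse to $\wh\pi$.
\end{proof}

\section{A holomorphic Peter-Weyl theorem}
In this section $|q|>1$. We shall see that $\wh Y$ then has a continuous norm.
Since $\wh B$ has none, \eqref{exc} does not split, and we need another source
of continuous homotopies.

We have $A=\bigoplus A_\lambda$, where $A_\lambda$ is spanned by the matrix
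coefficients of $V(\lambda)$. Let $\operatorname{pr}_\lambda$ be the
corresponding projections. The Haar functional is $h=\operatorname{pr}_0$.

\begin{lemma}\label{lem:haar}
The functional $h$ extends continuously to $\wh A$.
\end{lemma}
\begin{proof}
We may assume that $G$ is simple. The standard generators of $\O_q(SL_2)$ act on
$\ell^1(\Z_+)$ by the bounded operators
\[
c_{11}e_k=(1-q^{-2k})e_{k-1},\quad c_{12}e_k=q^{-k-1}e_k,\quad
c_{21}e_k=-q^{-k}e_k,\quad c_{22}e_k=e_{k+1}.
\]
Replacing $q$ by $q^{d_i}$ and composing with the restriction
$A\to\O_{q^{d_i}}(SL_2)$, we get a representation $\pi_i$ of $A$. For a positive
integer $m$, put
\[
\phi_{i,m}(f)=(1-q^{-m})\sum_{k\ge0}q^{-mk}\langle\pi_i(f)e_k,e_k^*\rangle .
\]
This functional is bounded by a multiple of $\|\pi_i(f)\|$, so it is continuous.
Let $h_T$ be the average of the characters of $A$ over the compact torus. It is
continuous too, and it acts on each $V(\lambda)$ as the projection onto the zero
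weight space.

Fix a reduced expression $s_{i_1}\cdots s_{i_\ell}$ of the longest element of
the Weyl group. For real $q>1$, Reshetikhin and Yakimov
\cite[Theorem~5.2 and Proposition~4.3]{RY} proved that
\begin{equation}\label{RY}
h=\phi_{i_1,m_1}*\dots*\phi_{i_\ell,m_\ell}*h_T ,
\end{equation}
where the $m_j$ are positive integers independent of $q$. (They write the right
side as a weighted trace of $\pi_{i_1}\otimes\dots\otimes\pi_{i_\ell}$, twisted
by a character and integrated over the torus. Their basis differs from ours by
scalar factors, which do not affect diagonal entries.)

Evaluate \eqref{RY} on a matrix coefficient of $V(\lambda)$, taken in a weight
basis of Lusztig's integral form. The left side is constant in $q$. The
restriction of such a coefficient to $\O_{q^{d_i}}(SL_2)$ is a polynomial in the
$c_{ab}$ whose coefficients are rational in $q$, with poles only at $0$ and at
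roots of unity. So the right side is holomorphic for $|q|>1$, and \eqref{RY}
holds throughout this domain. Since $\Delta$ extends to $\wh A$, a convolution
of continuous functionals is continuous.
\end{proof}

Fix $\rho_0$ such that $h$ is bounded for $\|\cdot\|_{\rho_0}$. For
$\lambda=\sum\lambda_i\omega_i$, write $|\lambda|=\sum\lambda_i$.

\begin{prop}\label{prop:PW}
The seminorm $\|\cdot\|_{\rho_0}$ is a norm on each $A_\lambda$, and
\[
\wh A=\Bigl\{\sum_\lambda f_\lambda : f_\lambda\in A_\lambda,\
\sum_\lambda\|f_\lambda\|_{\rho_0}\,s^{|\lambda|}<\infty\ \ \forall s\ge1\Bigr\}.
\]
In particular, $\wh A$ is a nuclear power series space of infinite type.
\end{prop}
\begin{proof}
Recall the Schur orthogonality relations \cite[\S11.2.2]{KS}. Let $(v_{ij})$ be
the matrix of $V(\lambda)$ in a weight basis. Then $h(fS(v_{kl}))=0$ for
$f\in A_{\lambda'}$ with $\lambda'\ne\lambda$, and
\[
h(v_{ij}S(v_{kl}))=\delta_{il}\delta_{jk}\kappa_j .
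\]
Here $\kappa_j$ is the $j$th diagonal entry of $\kappa=K/\tr_{V(\lambda)}K$, and
$K$ is a monomial in the $K_i^{\pm1}$ that does not depend on $\lambda$.

Put $n=|\lambda|$, and realize $V(\lambda)$ as the top summand of a tensor
product $\mathbb V$ of $n$ fundamental modules. Let $\Pi$ be the module
projection of $\mathbb V$ onto $V(\lambda)$. In the product weight basis, the
entries $\mathbf u_{IJ}$ of the matrix of $\mathbb V$ are words of length $n$.
The operator $\kappa$ is diagonal on $\mathbb V$. The numbers $\dim\mathbb V$
and $|\kappa_J^{-1}|$ are at most $C^{n+1}$, where $C$ denotes constants
independent of $\lambda$.

Let $o$ be the index of the highest weight vector. The orthogonality relations
give
\[
\Pi_{IJ}=\kappa_o^{-1}h(\mathbf u_{Io}S(\mathbf u_{oJ})),
\]
so that $|\Pi_{IJ}|\le C^{n+1}$ by Lemma~\ref{lem:haar}. Hence the entries of
$\mathbf v=\Pi\mathbf u$ and of $S(\mathbf v)$ grow at most exponentially with
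$n$ in each seminorm $\|\cdot\|_\rho$. The same relations give
\[
\operatorname{pr}_\lambda f=\sum_{I,J}\kappa_J^{-1}
h(fS(\mathbf v_{JI}))\,\mathbf v_{IJ}.
\]
Indeed, the right side is a trace, so it can be computed in a weight basis
adapted to $\Pi$. Consequently,
\begin{equation}\label{proj}
\|\operatorname{pr}_\lambda f\|_\rho\le C_\rho^{|\lambda|+1}\|f\|_{\rho_0}
\qquad(f\in A).
\end{equation}
The formula also shows that $\operatorname{pr}_\lambda f=0$ whenever
$\|f\|_{\rho_0}=0$.

If $f$ is a word of length $m$, then $\operatorname{pr}_\lambda f=0$ unless
$|\lambda|\le Cm$. By \eqref{proj}, the norm
$\sum_\lambda\|\operatorname{pr}_\lambda f\|_{\rho_0}s^{|\lambda|}$ therefore
grows at most exponentially on words, so it is continuous. Conversely, applying
\eqref{proj} to each $\operatorname{pr}_\lambda f$, we see that these norms
dominate every $\|\cdot\|_\rho$. For the last assertion, choose Auerbach bases
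in the spaces $A_\lambda$, and note that $\dim A_\lambda$ grows polynomially.
\end{proof}

\section{The main result}
We return to the general case $|q|\ge1$. The algebra $N$ is a connected graded
iterated Ore extension in $2\ell$ variables. Hence it is Noetherian of global
dimension $2\ell$. Let $W_\bullet\otimes N\to\CC$ be the minimal graded free
resolution of the trivial right $N$-module. The space $W=\bigoplus W_n$ is
finite-dimensional and $\Z_+^r$-graded, $W_0=\CC$, and the last nonzero term is
$W_{2\ell}$.

For a left $A_0$-module $M$, consider the complex
\[
X(M)=(W_\bullet\otimes N)\otimes_NM=W_\bullet\otimes M.
\]
Its differential has the form $v\otimes m\mapsto\sum v'\otimes um$, where
$u\in N$ and $\deg v=\deg v'+\deg u$. By Proposition~\ref{prop:cell}(ii), the
formulas
\[
\gamma_i(v\otimes m)=p_i^{\nu_i}v\otimes z_im\qquad(\deg v=\nu)
\]
define commuting chain maps of $X(M)$. Let $C(M)$ be the total Koszul complex of
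$\gamma_1-1,\dots,\gamma_r-1$ acting on $X(M)$, that is, their iterated cone. It
has length $2\ell+r=\dim G$. Its terms are finite powers of $M$, and its
differentials are matrices over $A_0$ that do not depend on $M$. Each $\gamma_i$
is homotopic to the identity on $C(M)$, and hence so is
$\gamma=\gamma_1\cdots\gamma_r$.

\begin{lemma}\label{lem:res}
The counit makes $C(A)$ a free resolution of the trivial right $A$-module.
\end{lemma}
\begin{proof}
Each element of $B/A$ is killed by a power of $c$, so $\gamma$ is locally
nilpotent on $C(B/A)$. Thus $\gamma-1$ is both bijective and null-homotopic
there, and $C(B/A)$ is exact. Next, the augmentation
\[
X(B)=(W_\bullet\otimes N)\otimes\CC[z^{\pm1}]\to\CC[z^{\pm1}]
\]
is a quasi-isomorphism which intertwines $\gamma_i$ with $z_i$. Hence the
homology of $C(B)$, and therefore that of $C(A)$, is $\CC$ in degree $0$. By
Proposition~\ref{prop:cell}(iv), the counit $C_0(A)=A\to\CC$ vanishes on
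boundaries, so it induces an isomorphism on $H_0$.
\end{proof}

\begin{lemma}\label{lem:CB}
$C(\wh B)\simeq\CC$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Bhat}, $X(\wh B)=(W_\bullet\otimes N')\Ptens\O(T)$. The
complex $W_\bullet\otimes N'\to\CC\to0$ is admissible. For $|q|>1$ this is
because it is a product of finite-dimensional exact complexes. For $|q|=1$, the
algebra $N\cong U_q^+(\fg\oplus\fg)$ is nonexpanding by Example~\ref{ex:ore}. So
\eqref{loc} for $N$ splits as a complex of left $\wh N$-modules by
Proposition~\ref{prop:ore}, and it remains to apply $\CC\ptens{\wh N}(\cdot)$.

Thus the augmentation $X(\wh B)\to\O(T)$ is a homotopy equivalence, and it
intertwines $\gamma_i$ with $z_i$. Hence $C(\wh B)$ is homotopy equivalent to
the Koszul complex of $z_1-1,\dots,z_r-1$ on $\O(T)$. The latter is the $r$th
tensor power of $\O(\CC^\times)\xra{z-1}\O(\CC^\times)$, which is homotopy
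equivalent to $\CC$.
\end{proof}

\begin{lemma}\label{lem:cone}
The cone of $w\colon C(\wh Y)\to C(\wh Y)$ is homotopy equivalent to
$C(\wh A)$.
\end{lemma}
\begin{proof}
Define $\Phi\colon\O(\CC)\Ptens X(\wh A)\to X(\wh Y)$ by
\[
\Phi(t^j\otimes v\otimes f)=p^{-j\deg v}\,v\otimes t^j\otimes f.
\]
For each of finitely many basis vectors $v$ this is a dilation of the variable
$t$, so $\Phi$ is a topological isomorphism. An element $u\in N_\nu$ acts on
$\wh Y$ by $t^j\otimes f\mapsto p^{j\nu}t^j\otimes uf$. It follows that $\Phi$
is a chain map. It commutes with the $\gamma_i$, and it takes $t\otimes\gamma$
to the action of $tc$. Therefore $C(\wh Y)\cong\O(\CC)\Ptens C(\wh A)$, with $w$
acting as $1-t\otimes\gamma$. This map is homotopic to $(1-t)\otimes1$. Since
$0\to\O(\CC)\xra{1-t}\O(\CC)\to\CC\to0$ is admissible, the cone of
$(1-t)\otimes1$ is homotopy equivalent to $C(\wh A)$.
\end{proof}

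Putting these lemmas together with Theorem~\ref{thm:exc}, we arrive at our main
result.

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected complex semisimple group, and suppose that
$q\in\CC^\times$ is not a root of unity. Then the Arens-Michael envelope
$\wh\O_q(G)$ is stably flat over $\O_q(G)$.
\end{theorem}
\begin{proof}
Stable flatness is preserved by passing to the opposite algebra, so we may
assume that $|q|\ge1$. Applying $C$ to \eqref{exc} and using Lemmas
\ref{lem:cone} and \ref{lem:CB}, we obtain
\[
C(\wh A)\simeq\cone\bigl(w\colon C(\wh Y)\to C(\wh Y)\bigr)\to
C(\wh B)\simeq\CC,
\]
where the middle arrow is a quasi-isomorphism. The counit is nonzero and
vanishes on boundaries, so the augmented complex
\begin{equation}\label{final}
C(\wh A)\xra{\eps}\CC\to0
\end{equation}
is exact. If $|q|=1$, then \eqref{exc} is admissible, so the middle arrow is a
homotopy equivalence, and \eqref{final} is admissible. If $|q|>1$, then
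\eqref{final} is admissible by Proposition~\ref{prop:PW} and
Lemma~\ref{lem:vogt}. Now apply Lemma~\ref{lem:hopf} to the resolution of
Lemma~\ref{lem:res}.
\end{proof}

\begin{corollary}
Under the same assumptions, the global dimension and the bidimension of
$\wh\O_q(G)$ are both equal to $\dim G$.
\end{corollary}
\begin{proof}
Let $|q|\ge1$. Lemma~\ref{lem:hopf} gives $\dg\wh A\le\db\wh A\le\dim G$. Take a
nonzero $v\in W_{2\ell}$ of degree $\nu$. Let $\chi$ be the character of $B$
that kills the positive-degree part of $N$ and takes $z_i$ to $p_i^{-\nu_i}$.
The differential of $X(\CC_\chi)$ is zero by minimality, and $\gamma_iv=v$ for
all $i$. So $v$ gives a nonzero cycle in the top degree of $C(\CC_\chi)$. By
Theorem~\ref{thm:main},
\[
\Tor^{\wh A}_{\dim G}(\CC,\CC_\chi)\cong\Tor^A_{\dim G}(\CC,\CC_\chi)\ne0 .
\]
This bounds both the left and the right global dimension from below, and so the
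case $|q|<1$ follows as well.
\end{proof}

\end{document}
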